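\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\F}{{\cal F}}
\newcommand{\zb}{\bar z}
\newcommand{\yb}{\bar y}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\begin{document}

\begin{center}
{\Large\bf Charm photoproduction in the semi-hard approach of QCD without a model for the unintegrated gluon distribution}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\noindent{\bf Abstract:}
Particular unintegrated gluon densities fitted to $F_2$ are known to describe $D^*$ photoproduction at HERA. We determine what $F_2$ implies for charm production when the density $\F(x,k_t^2)$ is arbitrary. With leading order off-shell matrix elements, any quark masses and exact gluon kinematics, $F_2$ fixes the density, and hence the $D^*$ cross section, uniquely. If two non-negative densities give the same $F_2$ to relative accuracy $\epsilon$, the energy moments of their charm spectra at $p_t\ge m_c$ differ by at most $O(\epsilon^{\theta'})$ for every $\theta'<\theta$, and no exponent above $\theta$ is possible. For massless light quarks $\theta=(2/\pi)\arctan(m_c/p_t)$. In the leading $\ln(1/x)$ approximation the same law holds at fixed $x$.
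\end{quotation}

\section{Introduction}

At small $x$ the transverse momentum of the gluon entering a hard process cannot be neglected. In the semi-hard, or $k_t$ factorization, approach \cite{GLR,CCH,CE} a cross section is the convolution of an off-shell matrix element with an unintegrated gluon distribution $\F(x,k^2)$. Below, $k$ and $p$ are the transverse momenta of the gluon and of the produced quark, and $z$ is the fraction of the photon light-cone momentum taken by the quark. We write $\zb=1-z$ and $a=z\zb$. For a quark of charge $e_f$ and mass $m$, the sum of the transverse and longitudinal $\gamma^*p$ cross sections is \cite{KMS,WPT}
\begin{equation}\label{xs}
\frac{d\sigma_f}{dz\,d^2p}=\alpha e_f^2\int\frac{dk^2}{k^2}\int_0^{2\pi}\frac{d\phi}{2\pi}\;\alpha_s(k^2)\,\F(x_g,k^2)\,B,
\end{equation}
\begin{equation}\label{B}
B=(1-2a)\Big|\frac{\bf p}{D_1}-\frac{{\bf p}-{\bf k}}{D_2}\Big|^2+(m^2+4a^2Q^2)\Big(\frac1{D_1}-\frac1{D_2}\Big)^2 .
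\end{equation}
Here $D_1=p^2+m^2+aQ^2$, $D_2=({\bf p}-{\bf k})^2+m^2+aQ^2$, and $\phi$ is the angle between $\bf p$ and $\bf k$. Exact gluon kinematics means
\begin{equation}\label{xg}
x_g=\frac{X}{W^2+Q^2},\qquad X=\frac{D_1}{z}+\frac{D_2}{\zb},
\end{equation}
with $\F=0$ for $x_g>1$. Eq.~(\ref{xs}) gives both the structure function $F_2=Q^2\sum_f\sigma_f/(4\pi^2\alpha)$ and, at $Q^2=0$, the charm spectrum in photoproduction.

Baranov, Jung and Zotov \cite{BJZ} showed that a solution of the CCFM equation which describes $F_2$ also describes $D^*$ photoproduction. Other densities were compared in \cite{BJJPZ}, the fit was extended to the precise HERA data in \cite{HJ}, and similar calculations are now made for ultraperipheral collisions \cite{GLM,GSS}. Each of these works uses a few chosen densities. They leave open how much of the charm spectrum follows from $F_2$, and how much from the assumed shape of the gluon.

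Less is known for a general density. Bialas, Navelet and Peschanski \cite{BNP} proposed to extract $\F$ from $F_2$ by division in Mellin space, and to predict heavy flavor production from it. This division needs massless quarks. Ewerz and Nachtmann \cite{EN} used positivity to bound ratios of inclusive structure functions in the dipole picture. H\"anninen, Kykk\"anen and Schl\"uter \cite{HKS} reconstructed the dipole amplitude numerically, and left uniqueness and stability open. Recently H\"anninen, Ilmavirta and Kykk\"anen \cite{HIK} proved uniqueness from the reduced cross section for massless quarks and compactly supported amplitudes, with the kernel replaced by a truncation of its asymptotic expansion.

In this paper we settle uniqueness for $F_2$ with the full kernel (\ref{B}), arbitrary masses and the kinematics (\ref{xg}). We then find the optimal power with which an error in $F_2$ propagates to the charm spectrum. No evolution equation is assumed. Both results follow from a representation which shows that the quark box is a positive definite kernel in $Q^2$ and $k^2$.

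\section{Unintegrated gluon distribution and $F_2$}

We treat two cases together. For exact kinematics we take a moment in $x$ of order $0<N<1$. The value $N=0$ denotes the leading $\ln(1/x)$, or dipole, approximation, in which $x_g$ is replaced by one fixed $x$. We put
\begin{equation}\label{G}
dG=\alpha_s(k^2)\,dk^2\int_0^1dx\,x^{N-1}\F(x,k^2)\quad(N>0),\qquad
dG=\alpha_s(k^2)\F(x,k^2)\,dk^2\quad(N=0).
\end{equation}
Since $x=x_gQ^2/X$, the moment $\int_0^1dx\,x^{N-1}F_2$, or $F_2$ itself for $N=0$, equals $Q^{2N+2}\,\Sigma(Q^2)/4\pi$, where
\begin{equation}\label{Sigma}
\Sigma(Q^2)=\sum_fe_f^2\int\Phi_{m_f}(Q^2,k^2)\,dG(k^2),\qquad
\Phi_m=\frac1{\pi k^2}\int_0^1dz\int d^2p\;X^{-N}B .
\end{equation}
We call $\F$ \emph{admissible} at $N$ if
\begin{equation}\label{M}
M=\int k^{-N-1}\,dG<\infty ,
\end{equation}
with $|\F|$ used in (\ref{G}) if $\F$ changes sign. For example, the bound $|\alpha_s\F|\le Cx^{-\Delta}(1+k^2)^{\gamma-1}$ with $\gamma<1/2$ gives admissibility at $N=0$ and for $\Delta<N<1$. Momenta are in GeV, $m_l\ge0$ is the smallest of the masses $m_f$, and $c$, $C$ are positive constants which may change from line to line.

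\paragraph{The quark box.}
For $0<y<1$ let $\yb=1-y$, $b=y\yb$ and
\[
Z=1-2z,\quad Y=1-2y,\quad \mu=\min(z\yb,\zb y),\quad \Lambda=m^2+aQ^2+bk^2 .
\]
We claim that for all $N\ge0$
\begin{equation}\label{main}
\Phi_m=\int_0^1\!dz\int_0^1\!dy\;\mu^N\left\{
\frac{\frac12(1+Z^2Y^2)+(4-3N)ab+3N\mu^2}{\Lambda^{N+1}}
+m^2\,\frac{(N+1)Z^2Y^2+NZY\mu}{\Lambda^{N+2}}\right\}.
\end{equation}
It is enough to take $N>0$ and $m>0$. The limits $N\to0$ and $m\to0$ follow by dominated convergence, because $0\le B\le k^2/(D_1D_2)$, $X\ge Q^2$ and $\mu^2\le ab$.

Expanding the first square in (\ref{B}) gives
\begin{equation}\label{B2}
B=(1-2a)\frac{k^2}{D_1D_2}+a\,[\,2m^2-(1-6a)Q^2\,]\Big(\frac1{D_1}-\frac1{D_2}\Big)^2 .
\end{equation}
Put $A_1=D_1/z$ and $A_2=D_2/\zb$, so that $X=A_1+A_2$. The functions $X^{-N}/(A_1A_2)$ and $X^{-N}/A_2^2$ are the Laplace transforms, with weight $e^{-t_1A_1-t_2A_2}$, of
\[
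\frac{\min(t_1,t_2)^N}{\Gamma(N+1)}\qquad\mbox{and}\qquad
\frac{N\,t_1^{N-1}\max(t_2-t_1,0)}{\Gamma(N+1)} .
\]
Substitute $t_1=\tau zy$ and $t_2=\tau\zb\yb$, with $dt_1dt_2=a\tau\,d\tau\,dy$. The integral over $\bf p$ is Gaussian and equals $(\pi/\tau)e^{-\tau\Lambda}$. We integrate over $\tau$, and use the symmetry $(z,y)\to(\zb,\yb)$ to restrict to the triangle $d\equiv1-z-y>0$. With the notation
\[
\langle f\rangle=2\int_{d>0}dz\,dy\,(zy)^N\Lambda^{-N-1}f,\qquad
\lambda=\frac{N+1}{\Lambda},\qquad \rho=\frac N{N+1},
\]
the result is
\begin{equation}\label{step1}
\Phi_m=\langle1-2a\rangle+\frac1{k^2}\Big\langle a\,[\,2m^2-(1-6a)Q^2\,]\Big(\frac Ny-\frac N{\zb}-2\Big)\Big\rangle .
\end{equation}
Integration by parts gives, up to terms from the edge $d=0$,
\begin{equation}\label{ibp}
\langle\lambda k^2Yf\rangle=\langle(\partial_y+N/y)f\rangle,\qquad
\langle\lambda Q^2Zf\rangle=\langle(\partial_z+N/z)f\rangle .
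\end{equation}
On that edge $zy=b=a$ and $Y=-Z$. We apply (\ref{ibp}) three times.

First, the last factor in (\ref{step1}) is $(\partial_y+N/y)g$ with $g=Y+\rho Zy/\zb$. On the edge $g=-Z/(N+1)$ is odd under $z\to\zb$ and all other factors are even, so the edge term vanishes. Hence
\[
\Phi_m=\big\langle1-2a+\lambda a\,[\,2m^2-(1-6a)Q^2\,]\,Yg\big\rangle .
\]
Second, insert $\lambda aQ^2=N+1-\lambda m^2-\lambda bk^2$ and apply (\ref{ibp}) to the term with $k^2$. The edge term vanishes for the same reason, and
\begin{equation}\label{step2}
\Phi_m=\Big\langle P+\rho y(1-6a)\Big[(N+1)Y+\frac{Z(Ny+\yb)}{\zb}\Big]+\lambda m^2Z^2Yg\Big\rangle ,
\end{equation}
where $P=1-2a-2b+12ab=\frac12(1+Z^2Y^2)+4ab$.

Third, write
\[
Z^2Yg=Z^2Y^2-\rho ZYzy+ZY\omega,\qquad \omega=\rho y(1-3a)/\zb .
\]
In the term with $\omega$ insert $\lambda m^2=N+1-\lambda aQ^2-\lambda bk^2$ and use both rules (\ref{ibp}). The two edge terms cancel, because $aY+bZ=0$ there. We obtain
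\begin{align}
\langle\lambda m^2ZY\omega\rangle
&=-\big\langle(Nd+ZY)\,\omega+aY\partial_z\omega+bZ\,\partial_y\omega\big\rangle\nonumber\\
&=-\Big\langle\rho y\Big\{\frac{1-3a}{\zb}\,[\,Nd+Z(Y+\yb)\,]+Y\Big(\frac z{\zb}-3a\Big)\Big\}\Big\rangle .\label{step3}
\end{align}
Since $Y\zb+Zy=Z\yb+Yz=d$, the integrand in (\ref{step3}) and the middle term of (\ref{step2}) add up to $-3Nzy\,d$. Therefore
\[
\Phi_m=\big\langle P-3Nzy\,d+\lambda m^2(Z^2Y^2-\rho ZYzy)\big\rangle .
\]
The substitution $y\to\yb$ turns $Y$ into $-Y$, $zy$ into $\mu$, and $zy\,d$ into $ab-\mu^2$. Restoring the other half of the square proves (\ref{main}).

For comparison, at $N=m=0$ eq.~(\ref{main}) is the textbook impact factor \cite{FR}. The massless box with exact kinematics was calculated in \cite{BNP}. At $m=0$ and $N=Q^2=1$ eq.~(\ref{main}) gives $\int_0^\infty\Phi_0\,dk^2=4\pi^2/3-11$, in agreement with $(S_L+S_T)/(\pi\alpha\alpha_s)$ from eqs.~(9) and (10) of that paper at $N=\gamma=1$. The massive box was expressed through hypergeometric functions in \cite{WPT}. We have not found the form (\ref{main}), or the positivity derived next, in the literature.

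\paragraph{Positivity.}
From now on $0\le N<1$. Eq.~(\ref{main}) is symmetric in $Q^2$ and $k^2$. Since $\mu^2\le ab\le1/16$, its first numerator lies in $[\frac12,\frac54]$ and its second in $[-\frac14,\frac94]$. As $m^2\le\Lambda$, we have
\begin{equation}\label{two}
\tfrac14\Psi_m\le\Phi_m\le4\Psi_m,\qquad \Psi_m=\int dz\,dy\;\mu^N\Lambda^{-N-1}.
\end{equation}
The inequalities $2\sqrt{ab}\,Qk\le\Lambda\le m^2+Q^2+k^2$ then give
\begin{equation}\label{size}
c\,(m^2+Q^2+k^2)^{-N-1}\le\Phi_m\le C\,(Qk)^{-N-1}.
\end{equation}

Let $\delta=G_2-G_1$ be the difference of two gluon distributions, and define
\[
E=\sum_fe_f^2\iint\Phi_{m_f}(Q^2,k^2)\,d\delta(Q^2)\,d\delta(k^2),\qquad
S(s)=\int\frac{d\delta(k^2)}{(k^2-s)^2}.
\]
We show that, whenever $E$ converges absolutely,
\begin{equation}\label{key}
|S(s)|^2\le C\,E\;|s|\,(-\re s-2m_l^2)^{N-4}\qquad\mbox{for }\re s<-2m_l^2 .
\end{equation}

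Write the powers of $\Lambda$ in (\ref{main}) as $\Lambda^{-n}=\int_0^\infty d\tau\,\tau^{n-1}e^{-\tau\Lambda}/\Gamma(n)$, and let $L(t)=\int e^{-tk^2}d\delta(k^2)$. By (\ref{two}) the integrations can be interchanged. Then $E$ is an integral over $\tau$ of a sum, with non-negative coefficients, of terms
\[
\int dz\,dy\;\mu^j\,\varphi(z)L(\tau a)\;\varphi(y)L(\tau b),\qquad j\ge0,
\]
where $\varphi(z)$ is $1$, $Z$, $Z^2$ or $a$. Each term is non-negative. For $j=0$ it is a square. For $j>0$ it is an integral of squares, because
\begin{equation}\label{min}
\mu^j=\int_0^\infty d\xi\;j\xi^{j-1}\,e_\xi(z)\,e_\xi(y),\qquad e_\xi(z)=\zb^{\,j}\,\Theta(z/\zb-\xi),
\end{equation}
with $\Theta$ the step function.

We may thus keep a single term of the lightest flavor. Let $\ell(\tau)=\int_0^1dz\,a\,L(\tau a)$. For $N=0$ we keep the term $4ab$, which gives $4\ell^2$. For $N>0$ we keep $\mu^N/2$ and use (\ref{min}) with $j=N$. We have $a=\int d\xi\,U'(\xi)\,e_\xi(z)$ with $U=\xi(1+\xi)^{N-2}$, and $\int U'^2\xi^{1-N}d\xi$ is finite. By the Cauchy--Schwarz inequality the term kept is at least $c\,\ell^2$. In both cases
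\begin{equation}\label{low}
E\ge c\int_0^\infty d\tau\,\tau^Ne^{-\tau m_l^2}\,\ell(\tau)^2 .
\end{equation}
The elementary integral $\int_0^1dz\,a\,(ak^2-s/4)^{-5/2}=\frac{16}3(-s)^{-1/2}(k^2-s)^{-2}$ shows that
\[
S(s)=\frac{\sqrt{-s}}{4\sqrt\pi}\int_0^\infty d\tau\,\tau^{3/2}e^{\tau s/4}\,\ell(\tau).
\]
A second use of the Cauchy--Schwarz inequality, together with (\ref{low}), proves (\ref{key}).

\paragraph{Uniqueness.}
{\it Let $\F_1$ and $\F_2$, of any sign, be admissible for all $N$ in some open subinterval of $(0,1)$. Suppose that with exact kinematics they give the same $F_2$ for all $x$ and for $Q^2$ in some open interval. Then $\F_1=\F_2$ almost everywhere, for any quark masses. In the leading $\ln(1/x)$ approximation this holds at each $x$ separately, for densities admissible at $N=0$.}

\medskip
Indeed, by (\ref{main}), (\ref{size}) and (\ref{M}), $\Sigma_2-\Sigma_1$ is analytic for $\re Q^2>0$, so it vanishes for all $Q^2>0$. The integral $E=\int(\Sigma_2-\Sigma_1)\,d\delta$ converges absolutely and is zero. By (\ref{key}), $S(s)=\int_0^\infty dt\,t\,e^{ts}L(t)$ vanishes in a half-plane. Uniqueness of the Laplace transform gives $L=0$ and then $\delta=0$. This finishes the case $N=0$. With exact kinematics $\delta=0$ for an interval of $N$, and uniqueness of the Mellin transform in $x$ gives $\F_1=\F_2$.

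In particular, for a given fragmentation function, $F_2$ fixes the $D^*$ distributions in transverse momentum and rapidity at every energy.

\section{Bounds for $D^*$ meson production at HERA}

In practice two fits agree on $F_2$ only to a finite accuracy, and we now ask how far their charm spectra can differ. In this section $m=m_c$, $m_t^2=p^2+m^2$, $p>0$ and $0<z<1$. For $N>0$ we consider the energy moment of the photoproduction spectrum,
\[
\hat\sigma(z,p)=\int\frac{dW^2}{W^2}\,W^{-2N}\,\frac{d\sigma_c}{dz\,d^2p}.
\]
For $N=0$, $\hat\sigma$ is the spectrum itself, with the gluon taken at the same $x$ as in $F_2$. Eqs.~(\ref{xs}), (\ref{xg}) and (\ref{B2}) at $Q^2=0$ give
\begin{equation}\label{h}
\hat\sigma=\alpha e_c^2\int h(k^2)\,dG(k^2),\qquad
h=\int_0^{2\pi}\frac{d\phi}{2\pi}\,X^{-N}\left[\frac{1-2a}{m_t^2D_2}+\frac{2am^2(k-2p\cos\phi)^2}{m_t^4D_2^2}\right].
\end{equation}
Let $\theta\in(0,1)$ be the solution of
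\begin{equation}\label{theta}
p^2\tan^2\frac{\pi\theta}2+4m_l^2\sin^2\frac{\pi\theta}2=m^2 .
\end{equation}
For $m_l=0$ this is $\theta=(2/\pi)\arctan(m/p)$. One has $\theta\le1/2$ exactly when $p^2\ge m^2-2m_l^2$, and in particular for all $p\ge m$. Our main result is the following.

\medskip
{\it Let $\F_1\ge0$ be admissible at $N$, with the value $M$ in (\ref{M}), and let $0<\epsilon\le1$. Let $\F_2\ge0$ be any density with
\begin{equation}\label{fit}
|\Sigma_2(Q^2)-\Sigma_1(Q^2)|\le\epsilon\,\Sigma_1(Q^2)\qquad\mbox{for all }Q^2>0 .
\end{equation}
Then for every $0<\theta'<\min(\theta,1/2)$
\begin{equation}\label{bound}
|\hat\sigma_2-\hat\sigma_1|\le C\,M\,\epsilon^{\theta'},
\end{equation}
where $C$ does not depend on the two densities, on $\epsilon$ or on $z$. Conversely, suppose that $dG_1/dk^2\ge c\min(k^n,k^{-n})$ for some $n$. Then for $\theta'>\theta$ there is no constant $C$ for which (\ref{fit}) implies (\ref{bound}).}

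\medskip
Condition (\ref{fit}) holds whenever the two structure functions agree everywhere to relative accuracy $\epsilon$. No smoothness or growth condition is placed on $\F_2$.

\paragraph{Analytic structure.}
We continue to complex $s=k^2$, using the variable $u$ defined by
\[
k(u)=e^{u/2}-m_l^2e^{-u/2},\qquad s(u)=k(u)^2 .
\]
On the line $\im u=v$, with $0<v<\pi$, one has $\im k>0$ and
\begin{equation}\label{hyp}
(\im k)^2=(\re k)^2\tan^2\frac v2+4m_l^2\sin^2\frac v2 .
\end{equation}
Hence $|\arg s|\ge v$ and $|s|\ge4m_l^2\sin^2(v/2)$ on this line. Let $R_v$ be the image of the strip $|\im u|<v$ in the $s$ plane. It contains the positive axis. For $v<\pi/2$ it is convex, and is bounded by a branch of a hyperbola, or by two rays if $m_l=0$.

The denominator $D_2=(k-p\cos\phi)^2+p^2\sin^2\phi+m^2$ can lie in $(-\infty,0]$ only if $|\re k|\le p$ and $|\im k|\ge m$. By (\ref{theta}) and (\ref{hyp}), the closure of $R_v$ avoids these points when $v<\pi\theta$. On this closure the distance from $D_2$ to $(-\infty,0]$ is at least $c(1+|s|)$. This follows from compactness for bounded $s$, and from $D_2/s\to1$ for large $s$. The same lower bound holds for $|X|$, since $\zb X=D_2+\zb m_t^2/z$. As $h$ is even in $k$, it is analytic in $R_v$, and
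\begin{equation}\label{hb}
|h(s)|\le\frac C{1+|s|},\qquad s\in\overline{R_v},\quad v<\pi\theta ,
\end{equation}
uniformly in $z$.

At $k_*=p+im$, which lies on the line $\im u=\pi\theta$, the function $h$ is singular. Near this point the integrand in (\ref{h}) has the form $c_2(k)/D_2^2+c_1(k)/D_2$ plus a regular function, where $c_1$ is regular and $c_2=2am^2(z/m_t^2)^N/k^2\neq0$. With $V=(m_t^2+k^2)^2-4p^2k^2$, the angular averages of $1/D_2$ and $1/D_2^2$ are $V^{-1/2}$ and $(m_t^2+k^2)V^{-3/2}$. At $k_*$ we have $V=0$ and $m_t^2+k_*^2=2pk_*\ne0$. Thus $|h|\to\infty$ as $k\to k_*$.

\paragraph{Proof of the bound.}
By (\ref{fit}), the symmetry of $\Phi$, and (\ref{size}),
\begin{equation}\label{E}
E\le\epsilon\int\Sigma_1\,d(G_1+G_2)=\epsilon\int(\Sigma_1+\Sigma_2)\,dG_1\le3\epsilon\int\Sigma_1\,dG_1\le C\epsilon M^2 .
\end{equation}
Since $\Sigma_1+\Sigma_2\le3\Sigma_1$, the same chain shows that $E$ converges absolutely.

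Choose $0<v_0<v<\pi\min(\theta,1/2)$ and $\pi/2<v_1<\pi$, and put $\beta=(3-N)/2$. In the strip $v_0\le\im u\le v_1$ we have $|k^2-s|\ge c\,(m_l^2+|s|+k^2)$ for all real $k$. The positivity of both densities and (\ref{size}) therefore give
\[
|S(s)|\le C|s|^{N-1}\big[\Sigma_1(|s|)+\Sigma_2(|s|)\big]\le CM|s|^{-\beta}.
\]
On the upper edge of the strip,
\[
-\re s-2m_l^2=(e^{\re u}+m_l^4e^{-\re u})\,|\cos v_1|\ge c|s| .
\]
There (\ref{key}) and (\ref{E}) give $|S|\le CM\epsilon^{1/2}|s|^{-\beta}$. Hadamard's three-lines theorem, applied to the bounded analytic function $k(u)^{2\beta}S(s(u))$, now yields
\begin{equation}\label{three}
|S(s)|\le CM\epsilon^{\kappa}|s|^{-\beta},\qquad\kappa=\frac{v-v_0}{2(v_1-v_0)},
\end{equation}
on the line $\im u=v$. By complex conjugation this holds on the whole boundary of $R_v$.

Let $H(s)=\int_0^sh(s')\,ds'$. By (\ref{hb}), $|H|\le C\ln(1+|s|)$. We insert Cauchy's formula for $H'=h$ into (\ref{h}) and find
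\[
\hat\sigma_2-\hat\sigma_1=\frac{\alpha e_c^2}{2\pi i}\int_{\partial R_v}H(s)\,S(s)\,ds .
\]
Because $1<\beta\le3/2$, the integrals converge absolutely. By (\ref{three}) the modulus of the right-hand side is at most $CM\epsilon^\kappa$. Taking $v_0$, $v_1$ and $v$ close to $0$, $\pi/2$ and $\pi\min(\theta,1/2)$ makes $\kappa\ge\theta'$. This proves (\ref{bound}).

\paragraph{Proof of the converse.}
Let $\eta(u)=s(u)^je^{-u^2}$ with an integer $j\geq1$. For $\nu>0$ and a phase $\psi$ define $\delta$ by
\[
\int f\,d\delta=c_0\int_{-\infty}^\infty du\;\eta(u)\cos(\nu u+\psi)\,f(s(u)).
\]
Its density in $k^2$ is $O(k^{2j-1})$ at small $k$ and falls faster than any power at large $k$. For $j$ large and $c_0$ small we thus have $|\delta|\le G_1$ for all $\nu$ and $\psi$. The density $\F_2=\F_1\,(1+d\delta/dG_1)$ is non-negative and has $G_2=G_1+\delta$.

We first estimate the change of $\Sigma$. Fix $v'<\pi$ and write
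\[
\Lambda=(m_f^2-4bm_l^2)+aQ^2+b\,(e^{u/2}+m_l^2e^{-u/2})^2 .
\]
The first two terms are non-negative. For $|\im u|\le v'$ the square has argument at most $v'$ in absolute value, and modulus at least $e^{\re u}\cos^2(v'/2)$. So $|\Lambda|$ is at least $c\,e^{-|\re u|}$ times the value of $\Lambda$ at any real $k_0^2\in[1,2]$, uniformly in $Q^2$, $z$ and $y$. By (\ref{main}) and (\ref{two}), $\Phi_{m_f}(Q^2,s(u))$ is analytic in this strip and bounded by $Ce^{3|\re u|}\Phi_{m_f}(Q^2,k_0^2)$. We average over $k_0^2$ with the weight $dG_1$, and shift the two exponentials in the cosine to $\im u=\pm v'$. This gives (\ref{fit}) with
\begin{equation}\label{eps}
\epsilon=Ce^{-v'\nu}.
\end{equation}

For a suitable $\psi$ the change of $\hat\sigma$ is $\alpha e_c^2c_0|I(\nu)|$, where $I(\nu)=\int du\,\eta(u)\,h(s(u))\,e^{i\nu u}$. Let $v>\pi\theta$. If $|I(\nu)|\le e^{-v\nu}$ held for all large $\nu$, Fourier inversion would continue the real function $\eta h$ analytically to $|\im u|<v$. This is impossible, since $h$ is unbounded near $k_*$ and $\eta$ does not vanish there. Hence $|I(\nu)|>e^{-v\nu}$ along a sequence $\nu\to\infty$. By (\ref{eps}), $|\hat\sigma_2-\hat\sigma_1|\ge c\,\epsilon^{v/v'}$ along this sequence. For $\theta'>\theta$ we can choose $v/v'<\theta'$, which proves the converse.

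Power laws of this type, and their derivation from the three-lines theorem, are well known in the theory of analytic continuation \cite{Tref,GH}. Eq.~(\ref{key}) is what allows the method to be used for a sum of quark boxes with different masses.

\paragraph{Size of the effect.}
For $m_c=1.5$ GeV and massless light quarks, eq.~(\ref{theta}) gives
\begin{center}
\begin{tabular}{c|cccc}
$p$ (GeV)&2&3&4&6\\\hline
$\theta$&0.41&0.30&0.23&0.16
\end{tabular}
\end{center}
If only the charm part of $F_2$ is used, the result applies with $m_l=m_c$, and $\theta<1/3$ for all $p>0$.

The loss of accuracy is visible at finite $\epsilon$ as well. Take $N=0$, only massless flavors in $F_2$, and the scale invariant density $\alpha_s\F_1\propto1/k$. This density lies on the border of the class (\ref{M}), but both observables converge. Let $\F_2=\F_1[1+\cos(\nu\ln(k^2/m_t^2))]$. The Mellin transform of (\ref{main}) reduces to beta functions and gives
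\[
\epsilon=\frac{(11+12\nu^2)\sinh\pi\nu}{11\pi\nu\,(1+\nu^2)\cosh^2\pi\nu}.
\]
For $z\to0$ we have $h\propto V^{-1/2}$, and the relative change of the charm spectrum is $J(\nu)/J(0)$. With $\chi=\pi\theta$,
\[
J(\nu)=\int_0^\infty\frac{\cos\nu t\;dt}{\sqrt{2(\cosh t-\cos\chi)}}
=\int_\chi^\pi\frac{\cosh\nu(\pi-t)}{\cosh\pi\nu}\frac{dt}{\sqrt{2(\cos\chi-\cos t)}}
\ge\int_\chi^\pi\frac{e^{-\nu t}\,dt}{\sqrt{t^2-\chi^2}} .
\]
The middle equality relates Mehler's two integrals for the conical function. Take $\nu=2$ and $p=4m_c$, so that $\chi\simeq0.49$. The last integral is $K_0(2\chi)$ up to less than $10^{-3}$, and exceeds $0.42$. The complete elliptic integral $J(0)$ is about $2.83$. Thus these two non-negative densities differ by less than $0.07\%$ in $F_2$ at every $Q^2$, and by more than $14\%$ in the small $z$ charm spectrum at $p=6$ GeV.

\paragraph{Fragmentation and finite $Q^2$ range.}
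In collinear fragmentation the meson has $z_D=\zeta z$ and $p_D=\zeta p$ with $\zeta\le1$, so that $p\le p_D/z_D$. The $D^*$ cross section in a bin with $p_D/z_D\le p_{\max}$ is then an integral of the charm spectrum over $p\le p_{\max}$ with a bounded weight. The estimate (\ref{hb}) is uniform in this range for $v<\pi\theta(p_{\max})$. Hence (\ref{bound}) holds for the $D^*$ cross section, with $\theta$ taken at $p_{\max}$, for any fragmentation function. We claim optimality only for the quark spectrum.

Finally, suppose that (\ref{fit}) is known only in a finite range of $Q^2$ and that both densities are admissible. Let $M$ now be the sum of their integrals (\ref{M}), and let $M_{\rm out}$ be the part of $\int k^{-N-1}d|\delta|$ with $k^2$ outside that range. Splitting the $Q^2$ integral in $E$ and using (\ref{size}) gives $E\le CM(\epsilon M+M_{\rm out})$. The rest of the proof is unchanged, and (\ref{bound}) holds with $\epsilon$ replaced by $\epsilon+M_{\rm out}/M$.

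\section{Conclusions}

The connection between $F_2$ and $D^*$ photoproduction, found in \cite{BJZ} for one fitted gluon, holds for every admissible density $\F(x,k_t^2)$. The quark box with masses and exact kinematics is a positive definite kernel, so $F_2$ determines the gluon and the $D^*$ cross section uniquely. For non-negative densities and $p_t\ge m_c$, errors propagate with the optimal exponent (\ref{theta}), which falls like $2m_c/(\pi p_t)$. At large $p_t$, a successful description of the $D^*$ data therefore tests the shape of the gluon in a way that a fit to $F_2$ does not.

These statements concern the leading order formula (\ref{xs}), without separate valence quark or resolved photon terms. They cover the CCFM density only where its dependence on the maximum emission angle can be neglected, as in the small $x$ limit. With exact kinematics the error bound refers to energy moments of the spectrum. We have not evaluated the constant in (\ref{bound}) or made a new fit to data. For $p_t^2<m_c^2-2m_l^2$ we have shown only that the optimal exponent lies between $1/2$ and $\theta$.

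\end{document}
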